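\documentclass[aps, prd, amsmath, amssymb, onecolumn, notitlepage, nofootinbib]{revtex4-1}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\e}{{\rm e}}

\begin{document}

\title{Maximum blueshift from a collapsing dust cloud}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Light emitted inside a collapsing ball of dust can reach infinity with its
frequency multiplied by a factor $g>1$. For radial photons in a homogeneous,
marginally bound cloud the largest value is $32/27$. We find the optimal bound
for arbitrary density profiles, infall velocities, and directions of emission.
In any spherical dust collapse without shell crossing, a photon emitted by a
bound or marginally bound shell has $g<4/3$, and smooth clouds come arbitrarily
close to this value. For an unbound shell of specific energy $\Gamma>1$ we
obtain $g<\Gamma+\sqrt{\Gamma^2-8/9}$. We also prove that a marginally bound
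cloud can exceed $32/27$ only if it is inhomogeneous and the photon is
non-radial.
\end{abstract}

\maketitle


A collapsing body does not redshift all the light that it emits. Kong,
Malafarina, and Bambi~\cite{kmb} found that in a transparent cloud of dust the
ratio $g$ of the observed to the emitted frequency can be larger than one. For
radial photons in the homogeneous, marginally bound model they obtained the
maximum $g=32/27$. Ortiz and Sarbach~\cite{os} extended the calculation to bound
homogeneous clouds, where the maximum is smaller. A larger number occurs in a
related problem: a test source falling from rest at infinity into a
Schwarzschild black hole of mass $M$ can be seen with $g$ up to $4/3$ (see
Ref.~\cite{cdf} and references therein). That limit exists because the hole
captures all ingoing photons with impact parameter below $3\sqrt3M$, which are
those with the largest Doppler boost. Such photons can pass through a
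transparent cloud and escape, so the black hole calculation gives no upper bound
for a cloud. Here we show that they always lose enough energy in the passage for
the limit $4/3$ to hold, and that no smaller constant works.

We consider the general Lema\^itre-Tolman-Bondi (LTB) solution~\cite{ltb}, in
geometrized units,
\be\label{ltb}
ds^2=-dt^2+\frac{R'^2}{\Gamma^2}dr^2+R^2d\Omega^2\,,\qquad
u^2=\Gamma^2-1+\frac{2m}{R}\,,\qquad \dot u=\frac{m}{R^2}\,,
\ee
where $R(t,r)$ is the area radius, $u=-\dot R$, $m(r)$ is the mass inside the
shell $r$, and $\Gamma(r)>0$ is the specific energy of that shell. A dot stands
for $\partial_t$ and a prime for $\partial_r$. The shell is bound, marginally
bound, or unbound for $\Gamma<1$, $\Gamma=1$, or $\Gamma>1$. We write $x=2m/R$
and $f=1-x=\Gamma^2-u^2$. The cloud occupies $r\le r_{\rm b}$, has piecewise
smooth data, and has a regular center at $t=0$. We assume only that
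\begin{itemize}
\item[(i)] the density is non-negative, $m'\ge0$;
\item[(ii)] the cloud is collapsing, $u\ge0$ at $t=0$, and hence at all later times;
\item[(iii)] there is no shell crossing, $R'>0$ from $t=0$ until the shell reaches $R=0$.
\end{itemize}
The Schwarzschild exterior is included by taking $m$ constant for $r>r_{\rm b}$.
Conditions (i)--(iii) hold there in Novikov coordinates~\cite{mtw} if the
surface is bound, and otherwise in the coordinates comoving with the time
translates of the surface.

Let a photon be emitted in any direction, at a regular point with $t_\e\ge0$, by
a dust particle of the shell $r_\e$, and suppose that it reaches a static
observer at infinity. Our main result is
\be\label{main}
g<G\,,\qquad
G=\begin{cases}
4/3 & \text{if }\ \Gamma(r_\e)\le1\,,\\[2pt]
\Gamma(r_\e)+\sqrt{\Gamma(r_\e)^2-8/9} & \text{if }\ \Gamma(r_\e)\ge1\,,
\end{cases}
\ee
with no restriction on the energies of the other shells. The constant $4/3$ is
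optimal, even among marginally bound clouds with a smooth, positive, decreasing
density.

We begin with the motion of the photon. Let $\lambda$ be an affine parameter,
$\omega=dt/d\lambda$ the frequency measured by the dust, and $\mu$ the cosine of
the angle between the ray and the outward direction in the same frame. We put
$p=\omega\mu$. The angular momentum $L=\omega R\sqrt{1-\mu^2}$ is conserved, and
the geodesic equations are
\be\label{geo}
\frac{d\omega}{d\lambda}=-\theta p^2+\frac{uL^2}{R^3}\,,\qquad
\frac{dp}{d\lambda}=-\theta\omega p+\frac{\Gamma L^2}{R^3}\,,\qquad
\frac{dr}{d\lambda}=\frac{\Gamma p}{R'}\,,
\ee
with $\theta=\dot R'/R'$. As in Ref.~\cite{osz}, we use the energy $E$
associated with the Kodama vector~\cite{kodama}, together with $P=dR/d\lambda$:
\be\label{EP}
E=\omega(\Gamma-u\mu)\,,\qquad P=\omega(\Gamma\mu-u)\,,\qquad
E^2-P^2=\frac{fL^2}{R^2}\,,\qquad \Gamma E+uP=f\omega\,.
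\ee
Outside the cloud $E$ is the conserved Killing energy, so $g=E_\infty/\omega_\e$.
Along the ray, Eq.~\eqref{ltb} gives $du/d\lambda=\omega m/R^2-\theta\Gamma p$
and $d\Gamma/d\lambda=p\,(m/R^2-\theta u)-(\Gamma R)^{-1}dm/d\lambda$. The terms
with $\theta$ then cancel in the derivatives of $E$ and $P$, leaving
\be\label{dEP}
\frac{dE}{d\lambda}=-\frac{\omega}{\Gamma R}\frac{dm}{d\lambda}\,,\qquad
\frac{dP}{d\lambda}=\frac{L^2(R-3m)}{R^4}-\frac{p}{\Gamma R}\frac{dm}{d\lambda}\,.
\ee
A covariant formula for the change of $E$ with general matter can be found in
Ref.~\cite{koga}.

If $L>0$, then $dp/d\lambda>0$ wherever $p=0$. The ray therefore consists of an
ingoing leg ($\mu<0$), which may be absent, and an outgoing leg ($\mu\ge0$).
They meet at an innermost shell $r_0$. For $L=0$ the two legs meet at the
center. Note that $R$ can still decrease on the outgoing leg.

For an escaping photon, $P\le0$ on the outgoing leg implies $R>3m$. Indeed,
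suppose that $P\le0$ and $R=R_1\le3m$ at some point. Since $m$ does not decrease
afterwards, Eq.~\eqref{dEP} gives $d^2R/d\lambda^2\le L^2(R-R_1)/R^4$, and by
Gronwall's inequality $R$ never exceeds $R_1$. As $f\le0$ would give $P\le0$ and
$R\le2m$, we have $f>0$ on the outgoing leg. The same holds on the ingoing leg,
where each shell is met at a radius at least as large. Thus $E>0$, and we can
define $b=L/E$, $c=P/E$, and $V=u/\Gamma<1$. They obey
\be\label{kappa}
c^2=1-\frac{fb^2}{R^2}\,,\qquad d\ln E=-\kappa\,dm\,,\qquad
\kappa=\frac{1}{\Gamma R(\Gamma-u\mu)}=\frac{1+Vc}{R-2m}\,.
\ee
We can now add that, on the outgoing leg,
\be\label{escape}
P\le0\quad\Longrightarrow\quad b>3\sqrt3\,m\,.
\ee
To see this, follow the ray to the first zero of $P$, where $b^2=R^2/f>27m^2$.
Up to that point $c\le0$ and $R>3m$, so $m\kappa<1$ and $b/m$ does not increase.

A photon emitted with $\mu\ge0$ only loses energy, and has
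$g\le\Gamma(r_\e)<G$. We may therefore take $\mu=-\nu<0$ at emission. Each shell
with $r_0<r\le r_\e$ is then met twice, and we label the first and second
crossings by $-$ and $+$. We have $R_+\le R_-$ and $u_+\ge u_-$, and
Eq.~\eqref{kappa} gives
\be\label{loss}
\kappa_+\ge\frac{1}{\Gamma^2R_+}\ge\frac{1}{\Gamma^2R_-}\ge\kappa_-\,,\qquad
\ln\frac{E_-(r)}{E_+(r)}=\int_{r_0}^{r}(\kappa_+-\kappa_-)\,m'\,dr\ge0\,.
\ee
The middle inequality is strict if $m>0$. In particular $b_+\ge b_-$, and a
photon that enters the cloud from outside can never leave it with more energy.
The latter fact was proved in Ref.~\cite{os} for radial rays and $\Gamma'\le0$,
and observed numerically for non-radial rays in Ref.~\cite{osz}.
Eq.~\eqref{loss} alone gives only $g\le\Gamma+u<2\Gamma$ at the emitter, so we
need to know how large the loss is.

We prove Eq.~\eqref{main} by contradiction, and assume that $g\ge G$. Define
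\be
\Lambda=\ln\frac{E_-(r_\e)}{E_+(r_\e)}\,,\qquad
g_\e=\frac{E_+(r_\e)}{\omega_\e}\ge g\ge\frac43\,,\qquad
D(r)=m^2-\frac{b_+^2}{27}\,.
\ee
Let $R_\e$, $u_\e$, $x_\e$, $\Gamma_\e$ be the values at emission, and put
$v=\min(u_\e,\sqrt{x_\e})$ and $\hat\Gamma=\max(1,\Gamma_\e)$. Since $v=u_\e$
for $\Gamma_\e\le1$ and $v^2=x_\e$ for $\Gamma_\e\ge1$, in both cases
\be
G=\hat\Gamma+\sqrt{\hat\Gamma^2-1+\tfrac19}\ \le\ g_\e\ \le\
g_\e e^{\Lambda}=\Gamma_\e+u_\e\nu\ \le\ \hat\Gamma+\sqrt{\hat\Gamma^2-1+v^2\nu^2}\,.
\ee
It follows that $v\nu\ge1/3$ and that $g_\e(e^\Lambda-1)\le v\nu-1/3$. Next we
use the identity
\be
v\nu-\frac13=3v^4-\frac{1-\nu^2}{4}-\Big(v-\frac{\nu}{2}\Big)^2
-3\Big(v^2-\frac16\Big)^2\,.
\ee
Here $v^2\le2m(r_\e)/R_\e$ and $1-\nu^2=g_\e^2\,b_+^2(r_\e)/R_\e^2$, so the right
hand side is at most $12D(r_\e)/R_\e^2$. Hence
\be\label{gain}
0\le e^\Lambda-1\le\frac{9D(r_\e)}{R_\e^2}\,.
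\ee
In particular $D(r_\e)\ge0$, so $c_+(r_\e)>0$ by Eq.~\eqref{escape}. Moreover
$\Lambda>0$, because $m$ is not constant between $r_0$ and $r_\e$. For $L=0$
this is because $m(0)=0<m(r_\e)$. For $L>0$ it is because $D$ changes only when
$m$ does, and $D(r_0)<0$ by Eq.~\eqref{escape}. We are going to prove the two
inequalities
\be\label{goal}
R_\e>2.1\,R_+(r_\e)\,,\qquad \Lambda\ge\frac{9D(r_\e)}{R_\e^2}\,.
\ee
The second contradicts Eq.~\eqref{gain}, since $e^\Lambda-1>\Lambda$.

Both inequalities rest on a lower bound for the time between the two crossings
of a shell. Let $\Delta=t_+-t_-$, $H=R_--R_+$, and $C=-c_-$. From
Eq.~\eqref{EP} and $\mu_-<0$ we have $V_-\le C\le1$. The bound is
\be\label{chord}
S\equiv\sqrt{\Delta^2+H^2}\ \ge\ \ell\equiv R_+c_++R_-C\,.
\ee
In flat spacetime both sides are the length of the chord traveled by the photon.
In general both vanish as $r\to r_0$, and we compare their growth with
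$d\sigma=E_+|d\lambda_+|+E_-|d\lambda_-|$ as $r$ increases. Eqs.~\eqref{EP} and
\eqref{dEP} give
\be
\frac{d(Rc)}{d\lambda}=E\Big(1-\frac{mb^2}{R^3}\Big)
-\frac{Vb^2}{R^2}\frac{dm}{d\lambda}\,.
\ee
Since $V_+b_+^2/R_+^2\ge V_-b_-^2/R_-^2$, we obtain $d\ell\le d\sigma$.

For $S$, we introduce the mean velocity $\bar u=H/\Delta$ and
$\bar\Gamma=\sqrt{1+\bar u^2}$. They satisfy $u_-\le\bar u\le u_+$ and
$\Gamma\le\bar\Gamma$, and we have
$\bar\Gamma\,dS=\sum_\pm[1-\bar u(\Gamma\mu_\pm-u_\pm)]\,|dt_\pm|$. Thus
$dS\ge d\sigma$, and Eq.~\eqref{chord} follows, if at both crossings
\be\label{affine}
\bar\Gamma(\Gamma-u\mu)+\bar u(\Gamma\mu-u)\le1\,.
\ee
The left hand side is affine in $\mu$, so only the end points need to be
checked. At the second crossing they give $\bar\Gamma\Gamma-\bar uu_+$ and
$(\bar\Gamma+\bar u)(\Gamma-u_+)$. At the first crossing $\mu=-1$ gives
$(\bar\Gamma-\bar u)(\Gamma+u_-)$. All three are at most
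$\bar\Gamma^2-\bar u^2=1$. The remaining condition,
$\bar\Gamma\Gamma\le1+\bar uu_-$, is equivalent to
$(\bar u-u_-)^2\le x_-\bar\Gamma^2$, and we show that in fact
$\bar u-u_-\le\sqrt{x_-}$. If $\Gamma\le1$, the function $R^{3/2}$ is concave in
$t$, so $R\ge R_-[(t_+-t)/\Delta]^{2/3}$ and
\be
H-u_-\Delta=\int_{t_-}^{t_+}(t_+-t)\frac{m}{R^2}\,dt\le\frac{3m\Delta^2}{2R_-^2}\,.
\ee
Multiplying by $H-u_-\Delta\le R_-$, we find $(\bar u-u_-)^2\le3x_-/4$. If
$\Gamma\ge1$, then $u-u_-\le\sqrt{2m/R}-\sqrt{x_-}$ during the fall. By the
Cauchy-Schwarz inequality $\bar u$ is at most the average of $u$ over
$R_+\le R\le R_-$, while the average of $\sqrt{2m/R}$ is at most $2\sqrt{x_-}$.
This proves Eq.~\eqref{chord}.

The same idea bounds the time $s=t_+(r)-t_\e$ elapsed since the emission. Keep
the second crossing of the shell $r$ fixed, and move the earlier event backward
along the ingoing leg, through shells $\tilde r\ge r$, up to the emission. Let
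$\Delta$, $H$, $S$, $\bar u$, $\bar\Gamma$ now refer to these two events. By
(iii), the shell $\tilde r$ lies outside the shell $r$ at the time $t_+(r)$, so
again $\bar u\ge u_-(\tilde r)$ and $\bar\Gamma\ge\Gamma(\tilde r)$. Therefore
$dH/d\Delta=\Gamma|\mu|+u\le\bar\Gamma+\bar u$, and
$dS=(d\Delta+\bar u\,dH)/\bar\Gamma\ge dH$. So $S-H$ does not decrease, and
Eq.~\eqref{chord} yields
\be\label{age}
\sqrt{s^2+(R_\e-R_+)^2}-(R_\e-R_+)\ \ge\ R_+(1+c_+)-R_-(1-C)\,.
\ee

We can now prove the first inequality in Eq.~\eqref{goal}. Consider the shell
$r_\e$ in units $R_\e=1$, and suppose that $\rho\equiv R_+\ge10/21$. Put
$n=1/(3v)$, so that $1/3<n\le\nu\le1$. During the fall
$u^2=u_\e^2+x_\e(1/R-1)\ge v^2/R$. Hence $\Delta\le2n(1-\rho^{3/2})$ and
\be\label{Sup}
S^2\le4n^2(1-\rho^{3/2})^2+(1-\rho)^2<1.804\,n^2+0.275\,.
\ee
On the other hand $b_-^2\le b_+^2\le\frac{9}{16}(1-n^2)$, $f_-\le1-v^2$, and
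$f_+\le1-v^2/\rho$. Eq.~\eqref{kappa} then gives
\be
C\ge\frac14\Big(3n+\frac1n\Big)\,,\qquad
(\rho c_+)^2\ge A^2+B^2\,,\qquad
A^2=\rho^2-\frac{1}{16}\Big(3-\frac{1}{\sqrt\rho}\Big)^2,\qquad
B=\frac14\Big(3n-\frac{1}{n\sqrt\rho}\Big)\,.
\ee
For $10/21\le\rho\le1$ the function $A$ is increasing, so $A>0.276$, and
$1/\sqrt\rho<1.45$. Since $c_+>0$, we have $\rho c_+\ge\frac45A+\frac35B$, and
thus
\be\label{llow}
\ell>1.2\,n+0.22+\frac{0.0325}{n}\,,\qquad \ell^2>1.44\,n^2+0.528\,n+0.14\,.
\ee
Eqs.~\eqref{Sup} and \eqref{llow} imply $\ell^2-S^2>-0.364\,n^2+0.528\,n-0.135$.
This concave polynomial is positive at $n=1/3$ and at $n=1$, where it equals
$1/1800$ and $0.029$. Hence $\ell>S$, against Eq.~\eqref{chord}, and we conclude
that $\rho<10/21$.

We turn to the second inequality in Eq.~\eqref{goal}, for which we may assume
$D(r_\e)>0$. Let $r_1$ be the last zero of $D$ before $r_\e$. For
$r_1<r\le r_\e$, Eq.~\eqref{escape} gives $c_+>0$, so $R_+(r)$ is increasing and
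$R_\e>2.1R_+(r)$. Fix one of these shells. Until the end of the proof, $R$, $x$,
$f$, $c$, $V$ without a label refer to its second crossing. We set
\be
\beta=\frac{b_+^2}{27m^2}\in[0,1)\,,\qquad N=f-\frac{\beta x}{2}\,,\qquad
z=(1+x)N\,,\qquad V_0=\frac{kx}{1+x}\,,\qquad k=\frac{50}{49}\,.
\ee
Eq.~\eqref{kappa} gives $D'=2m(1-\beta m\kappa_+)m'\le2mNm'/f$. Since
$9/2.1^2=2k$, it is enough to show that
\be\label{local}
Q\equiv(R-2m)(\kappa_+-\kappa_-)\ \ge\ 2kxN=2V_0z\,.
\ee
Indeed, Eq.~\eqref{local} implies $(\kappa_+-\kappa_-)m'\ge9D'/R_\e^2$, which we
integrate from $r_1$ to $r_\e$; the other shells contribute non-negatively to
$\Lambda$. As $Q\ge0$, only the case $z>0$ needs a proof. We note that
$(1+x)(1-3x/2)\le z\le1-x^2$.

The quantity $z$ is a lower bound for both $c$ and $C$. To see this, let
$c_0(R)=(1-3m/R)\sqrt{1+6m/R}$, so that $c_0^2=1-27m^2f/R^2$. Then
$c^2=1-\beta+\beta c_0^2(R)$ and $C^2\ge1-\beta+\beta c_0^2(R_-)$. By convexity
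of the square,
\be
c\ge\hat c\equiv1-\beta+\beta c_0(R)\,,\qquad C\ge1-\beta+\beta c_0(R_-)\,.
\ee
The function $R(1-c_0)$ decreases with $R$, because
$d(Rc_0)/dR=(1+3m/R+9m^2/R^2)/\sqrt{1+6m/R}\ge1$. Hence
$R_-(1-C)\le R(1-\hat c)$, and in particular $C\ge\hat c$. Finally, compare
$\hat c=1-\beta+\beta(1-3x/2)\sqrt{1+3x}$ with $N=(1-\beta)f+\beta(1-3x/2)$,
using $\sqrt{1+3x}\ge1+x$. For $x\le2/3$ we get $\hat c\ge z$ term by term. For
$x>2/3$ we have $f\sqrt{1+3x}<1$, so $\hat c\ge N\sqrt{1+3x}\ge z$.

It also follows that the right hand side of Eq.~\eqref{age} is at least $2Rz$.
With $R_\e-R\ge1.1R$, this gives $s^2\ge4R^2z(z+1.1)$. By (ii), the shell has
been falling for all this time. Let $(1+\tau)R$ be its radius at $t_\e$. Its
acceleration is at least $m/[(1+\tau)R]^2$, and $\Gamma^2\ge1-x/(1+\tau)$.
Therefore
\be\label{tau}
\tau(1+\tau)^2\ge\frac{ms^2}{2R^3}\ge xz(z+1.1)\,,\qquad
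V^2=1-\frac{f}{\Gamma^2}\ge\frac{x\tau}{f+\tau}\,.
\ee
We will use the second inequality in the form
\be\label{zeta}
V^2<x\zeta\,,\quad\zeta<1\qquad\Longrightarrow\qquad\tau<\frac{f\zeta}{1-\zeta}\,.
\ee
A first consequence is $V\ge xz$. Otherwise Eq.~\eqref{zeta} with $\zeta=xz^2$
would give $\tau<xz^2\le x(1-x^2)<0.39$, and so $\tau(1+\tau)^2<2xz^2$, against
Eq.~\eqref{tau}.

Now we estimate $Q$. Since $(1-V^2)/f$ is constant along the shell,
Eq.~\eqref{kappa} can be rearranged as
\be
Q=Vc+V_-C+\delta\,(1-V_-C)\,,\qquad
\delta=\frac{R_--R}{R_--2m}=\frac{V^2-V_-^2}{x(1-V_-^2)}\in[0,1)\,.
\ee
From $C\ge V_-$ we find $Q\ge Vc+V_-^2+(V^2-V_-^2)/x\ge Vc+V^2$. From $C\le1$ we
find $\delta(1-V_-C)\ge(V-V_-)V/x\ge(V-V_-)z$, and then $C\ge z$ gives
$Q\ge Vc+Vz$. Together,
\be\label{Q}
Q\ge V\,[\,z+\max(V,z)\,]\,.
\ee
Put $w=\min(z,V_0)$ and $\zeta=w(2V_0-w)/x$. If $V^2\ge x\zeta$, then $V\ge w$,
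and Eq.~\eqref{Q} gives Eq.~\eqref{local} for either value of $w$.

It remains to exclude $V^2<x\zeta$. We have
$\zeta\le k^2x/(1+x)^2\le k^2/4<0.2604$, so Eq.~\eqref{zeta} would give
\be
\tau<\frac{k^2x(1-x)}{(1+x)^2-k^2x}<\frac16\,,
\ee
where the last step holds because $(1+6k^2)x^2-(7k^2-2)x+1$ has negative
discriminant. Eqs.~\eqref{tau} and \eqref{zeta} would then imply
\be\label{star}
xz(z+1.1)(1-\zeta)<\tfrac{49}{36}\,f\zeta\,.
\ee
Suppose first that $z\ge V_0$. Then $\zeta=k^2x/(1+x)^2$, and Eq.~\eqref{star}
implies
\be\label{case1}
z\,(z+1.1)(1+0.9x+x^2)<1.42\,f\,.
\ee
For $x\le1/2$ we have $z\ge1-5x/4\ge3f/4$ and $(2.1-1.25x)(1+0.9x)\ge2.1$. For
$x\ge1/2$ we have $z\ge V_0>1/3\ge2f/3$ and
$(z+1.1)(1+0.9x+x^2)>1.4\times1.7$. In both ranges the left hand side of
Eq.~\eqref{case1} exceeds $1.5f$, which is a contradiction.

Suppose instead that $z<V_0$. Then $x>1/2$, since $x\le1/2$ gives
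$z\ge3/8>k/3\ge V_0$. Eq.~\eqref{star} becomes
\be\label{case2}
(z+1.1)(1-\zeta)<\frac{49}{36}\,\frac{(1-x)(2V_0-z)}{x^2}\,.
\ee
From $z\ge\frac32N\ge\frac32(1-\frac32x)$ and $x/(1+x)\le(1+4x)/9$ we obtain
$2V_0-z\le3.158\,x-1.273$. The maximum of $(1-x)(3.158\,x-1.273)/x^2$ is
$1.885^2/5.092<0.7$, so the right hand side of Eq.~\eqref{case2} is below
$0.953$. On the other hand $\zeta\le2kz/(1+x)$ gives $z\ge0.735\,\zeta$. The
left hand side is thus at least $(1.1+0.735\,\zeta)(1-\zeta)$, which decreases
with $\zeta$ and exceeds $0.955$ at $\zeta=0.2604$. This is again a
contradiction. We have established Eq.~\eqref{local}, hence Eq.~\eqref{goal},
and the proof of Eq.~\eqref{main} is complete.

To show that $4/3$ cannot be lowered, we reproduce inside a cloud the extremal
black hole ray of Ref.~\cite{cdf}. Take a marginally bound cloud of mass $M$ with
$R(0,r)=r$, $r_{\rm b}=12M$, and a decreasing initial density, so that
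(i)--(iii) hold. Suppose that it has a core of mass $m_{\rm c}=m(r_{\rm c})$
with $r_{\rm c}\le3\sqrt3\,m_{\rm c}$. At $t=0$, emit a photon from the surface
with $\nu$ slightly below $\sqrt{2/3}$. It has
$b=12M\sqrt{1-\nu^2}/(1+\nu/\sqrt6)>3\sqrt3M$.

As long as $R>3m$ and $b>3\sqrt3\,m$, we have $|c|\le c_0$ and so
$m\kappa\le x(1+c_0)/(2f)\le1$. Hence $b/m$ does not decrease on the ingoing
leg, while $b_+\ge b_-$ on the outgoing leg. The condition $b>3\sqrt3\,m$
therefore persists, and it prevents the photon from reaching $R=3m$, where $c^2$
would be negative. On the ingoing leg $R\ge b>3\sqrt3\,m$, so the photon never
meets the shell $r_{\rm c}$. It thus stays at $R>3m_{\rm c}$ and must leave the
cloud before the surface shrinks to that radius. It does so with $R>3M$ and
$b>3\sqrt3M$, and escapes. Its loss is
$\Lambda\le\int\kappa_+dm\le\ln(M/m_{\rm c})$. Letting $\nu\to\sqrt{2/3}$, we
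find for this cloud
\be\label{sharp}
\frac43\,\frac{m_{\rm c}}{M}\ \le\ \sup g\ \le\ \frac43\,.
\ee
The value $32/27$ is exceeded as soon as $m_{\rm c}>8M/9$. A nearly uniform core
of radius $5M$, smoothly joined to a tenuous envelope, has no trapped surfaces
at $t=0$ and makes $m_{\rm c}/M$ as close to one as we wish.

This example uses both inhomogeneity and angular momentum, and for marginally
bound clouds both are needed. Consider first a radial photon, with $\Gamma=1$
and $m>0$ for $r>0$. Put $y=\sqrt{R/2m}$, so that
$t=t_{\rm s}(r)-\frac43my^3$, where $t_{\rm s}$ is the time at which the shell
reaches $R=0$. Then $R'=\frac23y^2m'+t_{\rm s}'/y$, and (iii) requires
$t_{\rm s}'\ge0$. The null condition $t_\pm'=\pm R'$ and Eq.~\eqref{kappa} read
\be\label{y}
y_\pm'=\frac{y_\pm\mp1}{4my_\pm^3}\,t_{\rm s}'-\frac{2y_\pm\pm1}{6m}\,m'\,,\qquad
\kappa_\pm=\frac{1}{2my_\pm(y_\pm\mp1)}\,.
\ee
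The function $W=m^{1/3}(y_--y_+-1)$ tends to zero at the center, where
$t_+=t_-$, and it obeys
\be
W'=\frac{t_{\rm s}'}{4m^{2/3}}\left[\frac{y_-+1}{y_-^3}-\frac{y_+-1}{y_+^3}\right].
\ee
Wherever $W\le0$, the bracket is at least $(2y_++1)/[y_+^3(y_++1)^3]>0$. Hence
$W\ge0$, that is, $1<y_+\le y_--1$. Writing $y=y_-$ and using Eq.~\eqref{y}
again, we get
\be
(\kappa_+-\kappa_-)\,m'\ge\frac{(2y-1)\,m'/m}{(y-2)(y-1)y(y+1)}
\ge\frac{-6y'}{(y-2)(y-1)y(y+1)}\,.
\ee
We integrate from the center, where $y\to\infty$, to the emitter. The result is
$e^\Lambda\ge(y_\e+1)(y_\e-1)^3/[y_\e^3(y_\e-2)]$, and so
\be\label{radial}
g\le\Big(1+\frac{1}{y_\e}\Big)e^{-\Lambda}
\le\frac{y_\e^2(y_\e-2)}{(y_\e-1)^3}\le\frac{32}{27}\,.
\ee
The third expression is the homogeneous result of Refs.~\cite{kmb,os}, which is
therefore the optimum for radial photons over all marginally bound profiles.

Consider next a non-radial photon in the homogeneous, marginally bound model. It
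follows a straight chord of comoving length $2\nu r_\e$, so that $\mu_+=\nu$ and
$y_--y_+=\nu$. Its comoving frequency grows by the factor $R_-/R_+$. Thus
$g\le g_\e=(y_-/y_+)^2(1-\nu/y_+)$, which is the third expression in
Eq.~\eqref{radial} with $y_\e$ replaced by $y_\e/\nu$. It is again at most
$32/27$.

{\it Conclusions ---}
We have determined how much light can be blueshifted by a bound or marginally
bound dust collapse. The supremum of $g$ over all clouds without shell crossing,
all points of emission, and all directions is exactly $4/3$, and it is never
attained. The reason is that a photon with a Doppler factor above $4/3$ must pass
through part of the mass in order to escape. It meets that matter a second time
when it is more compact and falling faster, and loses more than the excess. For
unbound emitters there is no universal constant, because in the limit of
vanishing density $g$ reaches the special relativistic value
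$\Gamma+\sqrt{\Gamma^2-1}$. Our bound approaches this value at large $\Gamma$,
but we do not claim that it is optimal for $\Gamma>1$. The absence of pressure
is essential: a source falling from rest at infinity and shining radially
through a static transparent star has $g=1+\sqrt{2M/R_\e}$, which exceeds $4/3$
for $R_\e<18M$.


\end{document}
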